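\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Open problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sort}[1]{\textsc{$#1$-Stack Sorting}}
\newcommand{\Barr}[1]{\textsc{$#1$-Stack Sorting with Barriers}}
\newcommand{\problemdef}[3]{\par\medskip\noindent
\begin{tabularx}{\linewidth}{|r X|}\hline
\multicolumn{2}{|l|}{\rule{0pt}{1.2em}#1}\\
\emph{Input:} & #2\\ \emph{Question:} & #3\\ \hline
\end{tabularx}\par\medskip}

\title{A Complexity Dichotomy for Sorting with Stacks in Series}
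\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\Sort{k} asks whether a given permutation can be sorted by passing it through $k$ stacks connected in series. The model goes back to Knuth, who solved the case of one stack. Some forty years later, Pierrot and Rossin found a polynomial-time algorithm for two stacks, leaving open the case of three or more.

We prove that \Sort{k} is NP-complete for every fixed $k\ge 3$. Together with the two known algorithms, this determines the complexity for every number of stacks.

The proof resembles the confinement technique used by Jelínek, Opler and Pekárek for pattern matching on grid classes. We first show hardness for a version of the problem in which the stacks are obstructed by prescribed barriers. We then simulate each barrier by an alternation of $2^k$ monotone sequences. This is the largest number of long sequences that $k$ stacks can interleave, so the machine has very little freedom in handling them.
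\end{abstract}

\section{Introduction}

Let $\pi=\pi_1,\dotsc,\pi_n$ be a permutation of $[n]=\{1,\dotsc,n\}$, and consider a machine made of an input, stacks $S_1,\dotsc,S_k$, and an output. The entries of $\pi$ wait in the input in their given order. A \emph{move} transfers the next input entry to $S_1$, or the top entry of some $S_i$ with $i<k$ to $S_{i+1}$, or the top entry of $S_k$ to the output. We call $\pi$ \emph{$k$-sortable} if some sequence of moves outputs $1,2,\dotsc,n$. Neither the choice of moves nor the order of entries inside a stack is restricted, so this notion differs from the deterministic iterated stack sorting of West~\cite{West}. For each fixed $k$, we obtain the following decision problem.

\problemdef{\Sort{k}}{A permutation $\pi$ of length $n$.}{Is $\pi$ $k$-sortable?}

Knuth~\cite[Section 2.2.1]{Knuth1} showed that the $1$-sortable permutations are those avoiding the pattern $231$, and he introduced stacks in series in~\cite[Section 5.2.4]{Knuth3}. Tarjan~\cite{Tarjan} studied general acyclic networks of stacks and queues. Even and Itai~\cite{EvenItai} translated sorting with stacks in \emph{parallel} into the colouring of circle graphs, which Unger~\cite{Unger} proved NP-complete for four or more colours. König and Lübbecke~\cite{KL} proved it hard to minimize the number of moves when entries may travel freely between stacks.

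Stacks in series are less well understood. Murphy~\cite{Murphy} proved that the $2$-sortable permutations cannot be described by finitely many forbidden patterns. The complexity of \Sort{2} stayed open until Pierrot and Rossin~\cite{PR} showed that it is polynomial. To our knowledge, neither a polynomial algorithm nor a hardness proof has been given for any fixed $k\ge3$. For more background on sorting machines, see Bóna~\cite{Bona} and Vatter~\cite{Vatter}.

The obstacle to a hardness proof is that every entry visits every stack and may wait in any of them. It is therefore difficult to make a gadget behave as intended. A similar obstacle occurs in permutation pattern matching, where an embedding need not respect the intended blocks. Building on work of Jelínek and Kynčl~\cite{JK}, Jelínek, Opler and Pekárek~\cite{JOP} overcame it for patterns from any monotone grid class whose cell graph has a cycle. They start from a hard problem in which the blocks must be respected by definition. They then enforce this condition by confining the instance between lanes of interleaved monotone sequences, oriented consistently with the grid. They also use alternations of monotone sequences to rule out decompositions of small width.

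Our proof resembles theirs in confining an instance, and in the use of alternations as the rigid material. Our particular alternation is built around the classical merge sort on stacks in series~\cite{Knuth3,Tarjan}. The main new step is to show that \emph{every} way of sorting it contains a merge sort.

\paragraph*{Our results.}
In Section~\ref{sec:barriers}, we consider a version of the sorting problem in which each stack carries prescribed barriers. We prove that it is NP-hard for three or more stacks.

In Section~\ref{sec:plain}, we show that for any fixed number of stacks the barriers can be simulated by ordinary entries. It follows that \Sort{k} is NP-complete for every $k\ge3$, and that it is NP-hard to find the least number of stacks in series that sort a given permutation.

\section{Preliminaries}\label{sec:defs}

All intervals are closed intervals of real numbers, which we think of as times. Intervals $[a,b]$ and $[c,d]$ \emph{cross} if $a<c<b<d$ or $c<a<d<b$. We use the following fact throughout.

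\begin{observation}\label{obs:ends}
Two intervals $I$ and $J$ with four distinct endpoints do not cross if and only if $I$ contains both endpoints of $J$ or neither of them.
\end{observation}

\paragraph*{Schedules.}
We describe a run of the machine by the times of its moves, in the spirit of Even and Itai~\cite{EvenItai}. A \emph{schedule} for a finite set of \emph{items} assigns to each item $e$ real numbers
\[
t_0(e)<t_1(e)<\dotsb<t_k(e).
\]
The interval $[t_{i-1}(e),t_i(e)]$ is the \emph{stay} of $e$ in $S_i$. We require that all the assigned numbers are distinct, and that no two stays in the same stack cross. The item $e$ \emph{arrives} at time $t_0(e)$ and \emph{departs} at time $t_k(e)$.

The non-crossing condition says precisely that an item is on top of a stack when it leaves that stack. Hence $\pi$ is $k$-sortable if and only if its entries have a schedule in which they arrive in the order $\pi_1,\dotsc,\pi_n$ and depart in the order $1,\dotsc,n$.

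A schedule remains a schedule when we delete some items. It also remains one under \emph{reflection}, which replaces $t_i(e)$ by $-t_{k-i}(e)$. Reflection exchanges arrivals with departures and $S_i$ with $S_{k+1-i}$.

\paragraph*{Barriers.}
An \emph{instance with barriers} consists of a finite set $E$ of items, numbers $a(e)<d(e)$ for each $e\in E$, and finite families $\cB_1,\dotsc,\cB_k$ of intervals called \emph{barriers}. No two barriers of the same family may cross. The numbers $a(e)$ and $d(e)$ and the endpoints of all barriers are the \emph{special times}, and they must be pairwise distinct.

A \emph{solution} is a schedule for $E$ such that
\begin{itemize}
\item $t_0(e)=a(e)$ and $t_k(e)=d(e)$ for each $e\in E$,
\item no move happens at an endpoint of a barrier, and
\item for each $i\in[k]$, no stay in $S_i$ crosses a barrier of $\cB_i$.
\end{itemize}
One may picture a barrier of $\cB_i$ as a lid placed on the contents of $S_i$ at one prescribed time and taken away at another. Items may be put on the lid, provided that they leave before it is taken away.

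\problemdef{\Barr{k}}{An instance with barriers for $k$ stacks.}{Does it have a solution?}

An increasing bijection of $\mathbb R$ carries an instance and its solutions to another instance and its solutions. We refer to this as \emph{rescaling}. Thus only the relative order of the special times matters, and an instance is encoded by this order.

\paragraph*{Planar formulas.}
A CNF formula is \emph{monotone} if each clause is \emph{positive}, containing only unnegated variables, or \emph{negative}, containing only negated ones. In a \emph{monotone rectilinear drawing}, the variables are disjoint segments of a horizontal line. Positive clauses are horizontal segments above this line, and negative clauses are horizontal segments below it. Each clause is joined to each of its variables by a vertical segment called a \emph{leg}, and the drawing has no crossings.

\begin{theorem}[de Berg and Khosravi~\cite{BK}]\label{thm:sat}
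It is NP-complete to decide the satisfiability of a monotone CNF formula with at most three literals per clause, given together with a monotone rectilinear drawing.
\end{theorem}

Order the legs on each side of the line from left to right. We need just one consequence of planarity.

\begin{observation}\label{obs:legs}
For two distinct clauses on the same side, either all legs of one precede all legs of the other, or all legs of one lie between two consecutive legs of the other.
\end{observation}

Finally, we record the known algorithmic results.

\begin{theorem}[Knuth~\cite{Knuth1}, Pierrot and Rossin~\cite{PR}]\label{thm:easy}
\Sort{1} and \Sort{2} are solvable in polynomial time.
\end{theorem}

\section{Sorting with barriers}\label{sec:barriers}

The goal of this section is the following hardness result.

\begin{theorem}\label{thm:barriers}
For every fixed $k\ge3$, \Barr{k} is NP-hard.
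\end{theorem}

We begin with $k=3$. Let $\Phi$ be a formula as in Theorem~\ref{thm:sat}, with variables $x_1,\dotsc,x_n$ numbered from left to right. Our instance has one item for each clause, denoted by the same letter as the clause, and two items $p_j,q_j$ for each variable $x_j$. In the intended solutions, all the variable items are in $S_2$ at time $0$, and $x_j$ is true when $p_j$ lies below $q_j$. The positive clauses are checked while $S_2$ fills up, and the negative clauses while it empties.

\paragraph*{The left half.}
The negative part of the time axis contains $n$ consecutive \emph{sections}. Section $j$ consists of the following parts, in this order.
\begin{enumerate}
\item The arrivals of the positive clauses whose first leg is at $x_j$, in the order of these legs.
\item The arrival of $p_j$.
\item A barrier $R_j\in\cB_2$, called the \emph{room} of $x_j$.
\item A barrier $Q_j\in\cB_1$, with the arrival of $q_j$ as the only special time in its interior.
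\end{enumerate}
In the interior of $R_j$ we choose disjoint intervals, called \emph{windows}. There is one for each leg joining $x_j$ to a positive clause, and they appear in the order of these legs.

The departure of a positive clause $C$ is placed in the interior of its last window. We add to $\cB_3$ the \emph{hull} of $C$, which is the smallest interval containing all its windows. We also add the \emph{gaps} of $C$, each running from the end of one window of $C$ to the start of its next window. By Observation~\ref{obs:legs},
\begin{equation}\label{eq:hulls}
\text{two clauses have disjoint hulls, or the hull of one lies inside a gap of the other.}
\end{equation}
In particular, the barriers in $\cB_3$ do not cross.

\paragraph*{The right half.}
We repeat the construction for the negative clauses, with $p_j$ and $q_j$ exchanged, and reflect the result. That is, we negate all times, exchange arrivals with departures, and exchange $\cB_1$ with $\cB_3$. This gives rooms $R'_j\in\cB_2$, and barriers $Q'_j\in\cB_3$ containing $d(p_j)$. The two sections of $x_j$ are arranged as follows, where a subscript gives the family of a barrier:
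\[
\dotsb\ a(p_j)\
\underbrace{[\ \text{windows}\ ]_2}_{R_j}\
\underbrace{[\ a(q_j)\ ]_1}_{Q_j}
\ \dotsb\ 0\ \dotsb\
\underbrace{[\ d(p_j)\ ]_3}_{Q'_j}\
\underbrace{[\ \text{windows}\ ]_2}_{R'_j}\
d(q_j)\ \dotsb
\]
Every item now has an arrival and a later departure. The resulting instance $I_\Phi$ has linearly many items and barriers, and it can be computed in polynomial time.

\begin{lemma}\label{lem:sound}
If $I_\Phi$ has a solution, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Fix a solution, and let $x_j$ be true if and only if $t_1(p_j)<t_1(q_j)$. Observation~\ref{obs:ends} gives $t_1(q_j)\in Q_j$ and $t_2(p_j)\in Q'_j$. In particular,
\begin{equation}\label{eq:middle}
t_1(q_j)<0<t_2(p_j).
\end{equation}

Let $C$ be a positive clause. Its departure $t_3(C)$ lies in its hull and in none of its gaps, so the same holds for $t_2(C)$. Thus $t_2(C)$ lies in a window of $C$, and hence in the room $R_j$ of some variable $x_j$ of $C$. Since $R_j\in\cB_2$, we also have $t_1(C)\in R_j$. Now $a(C)<a(p_j)<t_1(C)$, so $p_j$ must leave $S_1$ before $C$ does. As $R_j$ precedes $Q_j$, we get
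\[
t_1(p_j)<t_1(C)<t_1(q_j).
\]
Therefore $x_j$ is true and $C$ is satisfied.

By the reflected argument, every negative clause has a variable $x_j$ with $t_2(p_j)<t_2(q_j)$. If this variable were true, then \eqref{eq:middle} would give
\[
t_1(p_j)<t_1(q_j)<t_2(p_j)<t_2(q_j),
\]
which is a crossing in $S_2$. So $x_j$ is false and the clause is satisfied.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then $I_\Phi$ has a solution.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. We first specify the moves in the left half. The word `immediately' means that no other move or special time comes in between.

The item $q_j$ moves to $S_2$ immediately after it arrives. If $x_j$ is true, then so does $p_j$. If $x_j$ is false, then $p_j$ moves to $S_2$ immediately after the end of $Q_j$.

Each positive clause $C$ \emph{selects} its leftmost leg that leads to a true variable, say $x_j$. We choose $t_2(C)$ in the interior of the window of this leg, and before $d(C)$. Call $C$ \emph{new} if the selected leg is its first leg, and \emph{old} otherwise. An old clause moves to $S_2$ immediately before $t_2(C)$. The new clauses that select a leg at $x_j$ move to $S_2$ inside $R_j$, before its first window, in the reverse order of their arrivals.

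For the right half, apply the same rules to the negative clauses and the complementary assignment, with $p_j$ and $q_j$ exchanged, and reflect. Every item now has four increasing times.

The only stays or barriers that meet both halves are the stays of the variable items in $S_2$. These items enter $S_2$ in increasing order of $j$ and leave it in decreasing order of $j$. Within a pair, $p_j$ enters first and leaves last if $x_j$ is true, and $q_j$ does so if $x_j$ is false. These stays are therefore nested. Their endpoints lie outside all rooms, so they cross neither a room nor a stay contained in a room. By symmetry, it remains to check the stays and barriers contained in the left half.

\emph{The stack $S_1$.} Let $C$ and $D$ be clauses with $a(C)<a(D)<t_1(C)$. We must show that $t_1(D)<t_1(C)$. Let $\lambda$ be the leg selected by $C$, and let $x_j$ be its variable. The clauses arrive in the order of their first legs. So the first leg of $D$ comes after the first leg of $C$, and it is at $x_j$ or at an earlier variable.

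Suppose that the first leg of $D$ is at $x_j$. As $x_j$ is true, $D$ selects this leg and is new. Then $D$ leaves $S_1$ before $C$, whether $C$ is old or new.

Otherwise, the first leg of $D$ lies between the first leg of $C$ and $\lambda$. Then $C$ is old, and by Observation~\ref{obs:legs} all legs of $D$ precede $\lambda$. Since $t_1(C)$ lies in the window of $\lambda$, we have $t_1(D)<t_2(D)<t_1(C)$.

The barrier $Q_j$ and the stays of $p_j$ and $q_j$ in $S_1$ lie in section $j$ and do not cross each other. None of them contains a time at which a clause enters or leaves $S_1$. Indeed, the only one that meets $R_j$ is the stay of $p_j$ when $x_j$ is false, and then no clause selects a leg at $x_j$.

\emph{The stack $S_2$.} The stay of each clause is contained in a room. Within a room, all new clauses enter before any of them leaves. They enter in the reverse order of their selected legs and leave in the order of these legs, so their stays are nested. The stay of an old clause has no move or special time in its interior. Hence there is no crossing.

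\emph{The stack $S_3$.} The stay of a clause $C$ begins and ends inside windows of $C$, so it crosses neither the hull nor a gap of $C$. By~\eqref{eq:hulls}, it also crosses no stay, hull or gap of another clause.
\end{proof}

Additional stacks are easily made useless.

\begin{lemma}\label{lem:lift}
\Barr{k} reduces in polynomial time to \Barr{(k+1)}.
\end{lemma}
\begin{proof}
Keep the given instance, and let $\cB_{k+1}$ consist of disjoint intervals, one around each departure $d(e)$ and containing no other special time of the given instance. From a solution for $k$ stacks we obtain one for $k+1$ stacks by moving each item to $S_{k+1}$ immediately before its departure.

Conversely, in a solution for $k+1$ stacks, $t_k(e)$ lies in the new barrier around $d(e)$. Replacing every $d(e)$ by $t_k(e)$ therefore preserves the order of the original special times. We drop the last move of each item and rescale.
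\end{proof}

Theorem~\ref{thm:sat} with Lemmas~\ref{lem:sound} and~\ref{lem:complete} proves Theorem~\ref{thm:barriers} for $k=3$, and Lemma~\ref{lem:lift} extends it to all larger $k$.

\section{Sorting without barriers}\label{sec:plain}

We now remove the barriers and obtain our main result.

\begin{theorem}\label{thm:main}
Let $k$ be a fixed positive integer.
\begin{itemize}
\item If $k\le2$, then \Sort{k} is solvable in polynomial time.
\item If $k\ge3$, then \Sort{k} is NP-complete.
\end{itemize}
\end{theorem}

Fix $k$ and put $m=2^k$. By Ramsey's theorem~\cite{Ramsey}, there is an integer $N$ such that every colouring of the two-element subsets of $[N]$ with $(2m(k+1))!$ colours has a monochromatic triple. We fix such an $N$, which depends only on $k$.

A \emph{merger} consists of the items $(c,j)$ with $0\le c<m$ and $j\in[N]$. We say that $(c,j)$ belongs to \emph{block} $c$ and has \emph{level} $j$. Write $c$ with $k$ binary digits. Block $c$ is \emph{ascending} if an even number of these digits are zero, and \emph{descending} otherwise. The \emph{input order} of the merger lists the blocks $0,1,\dotsc,m-1$ one after another. An ascending block is listed by increasing level, and a descending block by decreasing level.

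Next we define the \emph{standard run} of a merger. We regard the output as $S_{k+1}$. To \emph{carry} an item to $S_h$ means to move it repeatedly until it is in $S_h$. The \emph{rank} of $c$ is the number of trailing ones in its binary expansion. The run has phases $0,1,\dotsc,m-1$. If $c$ has rank $h$, then phase $c$ repeats the following two steps $N$ times.
\begin{enumerate}
\item Carry the next input item to $S_{h+1}$.
\item For $\ell=1,\dotsc,h$, carry the top $2^{\ell-1}$ items of $S_\ell$ to $S_{h+1}$, one at a time.
\end{enumerate}

\begin{lemma}\label{lem:run}
The standard run is a legal sequence of moves. It outputs all the items during its last phase, in non-decreasing order of level. For each $i\in[k]$, just before phase $2^{i-1}$, all the items read so far are in $S_i$.
\end{lemma}
\begin{proof}
We prove two statements by induction on $c$, numbering the digits $1,\dotsc,k$ from the least significant one.
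\begin{itemize}
\item Before phase $c$, the stack $S_\ell$ is empty if digit $\ell$ of $c$ is zero. Otherwise, it holds exactly the items deposited by the latest phase of rank $\ell-1$.
\item If $c$ has rank $h$, then phase $c$ deposits $2^h$ items of each level in $S_{h+1}$, with the levels in the order of block $c$.
\end{itemize}
The first statement holds for $c=0$. Assume it for some $c$ of rank $h$, and let $\ell\le h$. The latest phase of rank $\ell-1$ is $c-2^{\ell-1}$. This number has exactly one more zero digit than $c$, so its block has the opposite direction. Hence $S_\ell$ releases $2^{\ell-1}$ items of each level, with the levels in the order of block $c$.

Each repetition in phase $c$ thus carries $1+\sum_{\ell=1}^h2^{\ell-1}=2^h$ items of a single level, which proves the second statement. The phase empties $S_1,\dotsc,S_h$ and fills the previously empty $S_{h+1}$. This matches the change of digits from $c$ to $c+1$ and completes the induction.

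The lemma follows from the second statement for $c=m-1$ and the first for $c=2^{i-1}$.
\end{proof}

The \emph{output order} of the merger is the order in which the standard run outputs its items. To illustrate the definitions, take $k=2$ and only three levels. Numbering the items by the output order and listing them in the input order gives
\[
3,\,7,\,11\ \mid\ 12,\,8,\,4\ \mid\ 10,\,6,\,2\ \mid\ 1,\,5,\,9.
\]
In the terminology of~\cite{JOP}, a merger is a gridded permutation with one row of $2^k$ monotone cells, any two of which alternate.

The next lemma says that any run with the same input and output orders must also merge the blocks in pairs, once in every stack.

\begin{lemma}\label{lem:rigid}
Consider any schedule for a merger in which the items arrive in the input order and depart in the output order. Let $W_c$ be the smallest interval containing the arrivals of block $c$. Then there are sets
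\[
\{0,\dotsc,m-1\}=A_0\supset A_1\supset\dotsb\supset A_k
\]
and bijections $f_i\colon A_{i-1}\setminus A_i\to A_i$, for $i\in[k]$, with the following property. For each $c\in A_{i-1}\setminus A_i$, we have $f_i(c)>c$, and some item has a stay in $S_i$ that begins in $W_c$ and ends in $W_{f_i(c)}$.
\end{lemma}
\begin{proof}
Colour each pair of levels $j<j'$ by the relative order of the $2m(k+1)$ numbers $t_i(c,j)$ and $t_i(c,j')$. By the choice of $N$, there is a monochromatic triple of levels. We keep only these levels and rename them $1,2,3$ in increasing order.

For $0\le c<m$ and $0\le i\le k$, define the \emph{thread}
\[
T(c,i)=\bigl(t_i(c,1),\,t_i(c,2),\,t_i(c,3)\bigr).
\]
If $u$ and $v$ are threads, then the comparison of $u_j$ with $v_{j'}$ depends only on $u$, $v$, and whether $j<j'$, $j=j'$ or $j>j'$. We call this property \emph{homogeneity}. In particular, every thread is monotone. Two distinct threads are \emph{separated} if all terms of one precede all terms of the other. Otherwise they \emph{alternate}.

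Let $u$ be an increasing thread and let $v\ne u$. Suppose that $v_2<u_1$. Then also $v_2<u_2$, so homogeneity gives $v_3<u_1$ and $v_1<u_1$, and the threads are separated. Symmetrically, they are separated if $v_2>u_3$. Thus, if they alternate, then $u_1<v_2<u_3$, and homogeneity gives $v_1<u_2<v_3$. The case of a decreasing $u$ follows by reversing the levels. We have shown that
\begin{equation}\label{eq:alt}
\begin{gathered}
\text{alternating threads have the same direction, and}\\
\text{the middle term of each lies between the outer terms of the other.}
\end{gathered}
\end{equation}

Being equal or alternating is an equivalence relation. Indeed, let $u,v,w$ be distinct threads such that $v$ alternates with both $u$ and $w$, and suppose by symmetry that they increase. Then $u_1<v_2<w_3$ and $w_1<v_2<u_3$, so $u$ and $w$ alternate. Moreover, a thread separated from two alternating threads lies on the same side of both. The equivalence classes are therefore linearly ordered in time: of any two classes, one has all its terms before all terms of the other.

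Let $\cA_i$ be the set of classes that contain a thread of the form $T(c,i)$. The blocks arrive one after another, so $|\cA_0|=2^k$. The items depart level by level, so $|\cA_k|=1$.

Fix $i\in[k]$. Say that $X\in\cA_{i-1}$ \emph{feeds} $Y\in\cA_i$ if $T(c,i-1)\in X$ and $T(c,i)\in Y$ for some $c$. In that case, $X$ equals or precedes $Y$. Every class of $\cA_{i-1}$ feeds at least one class.

We claim that a class $Y$ is fed by at most one class other than itself. Suppose that $X$ and $X'$ feed $Y$ through blocks $c$ and $c'$, where $X$ precedes $X'$ and $X'$ precedes $Y$. As $T(c,i)$ and $T(c',i)$ alternate, there are levels $j,j'$ with $t_i(c,j)<t_i(c',j')$. Then
\[
t_{i-1}(c,j)<t_{i-1}(c',j')<t_i(c,j)<t_i(c',j'),
\]
which is a crossing in $S_i$. This proves the claim.

If $F_i$ is the number of pairs $(X,Y)$ such that $X$ feeds $Y$, we obtain
\[
|\cA_{i-1}|\le F_i\le 2|\cA_i|.
\]
Since $|\cA_0|=2^k$ and $|\cA_k|=1$, both inequalities are equalities for every $i$. So each class of $\cA_{i-1}$ feeds exactly one class, and each class of $\cA_i$ is fed by itself and by exactly one earlier class. It follows that $\cA_i\subset\cA_{i-1}$, and that feeding is a bijection from $\cA_{i-1}\setminus\cA_i$ to $\cA_i$ which sends each class to a later one.

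Identify the class of $T(c,0)$ with the number $c$. This preserves the order of the classes and yields the sets $A_i$ and the bijections $f_i$. By~\eqref{eq:alt}, every thread in class $c$ has its middle term in $W_c$. Hence, if class $c$ feeds class $f_i(c)$ through a block $b$, then the item $(b,2)$ has the required stay.
\end{proof}

We can now simulate a barrier of $\cB_i$ by a merger whose first $2^{i-1}$ blocks arrive at the start of the barrier, and whose remaining blocks arrive at its end. Lemma~\ref{lem:rigid} does not say which blocks are paired. We control this by enclosing the first part in auxiliary barriers on the earlier stacks.

\begin{proposition}\label{prop:remove}
For every fixed $k$, \Barr{k} reduces in polynomial time to \Sort{k}. The length of the resulting permutation is linear in the number of items and barriers.
\end{proposition}
\begin{proof}
Let $I$ be an instance with item set $E$. We first add some barriers that do not change the answer.

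Choose $h\in[k]$ and a time $r$ that is not an arrival, a departure, or an endpoint of a barrier of $\cB_h$. Add to $\cB_h$ an interval that has $r$ in its interior and contains no existing special time except possibly $r$. The new barrier crosses no barrier of $\cB_h$. Given any solution of the old instance, we can shrink the new barrier, and shift it if $r$ is not special, until it contains no move. This keeps the order of the special times, so after rescaling we have a solution of the new instance.

We apply this operation in two stages.
\begin{enumerate}
\item For each $e\in E$, add to $\cB_1$ one barrier just before $d(e)$ and one just after it, with no special time of $I$ separating either from $d(e)$. These are the \emph{pins} of $e$.
\item For $i=k,k-1,\dotsc,2$ in turn, consider each barrier $[\alpha,\beta]$ currently in $\cB_i$. For each $h<i$, add to $\cB_h$ a barrier around $\alpha$. These are the \emph{guards} of $[\alpha,\beta]$.
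\end{enumerate}
Call the result $I^+$. It has a solution if and only if $I$ does, and its size exceeds that of $I$ by a factor depending only on $k$. In $I^+$, every barrier $[\alpha,\beta]\in\cB_i$ has, for each $h<i$, a guard $[\alpha',\beta']\in\cB_h$ with
\begin{equation}\label{eq:guard}
\alpha'<\alpha<\beta'<\beta.
\end{equation}

For each barrier $B$ of $I^+$, take a separate merger $M_B$. If $B\in\cB_i$, call the first $2^{i-1}$ blocks of $M_B$ its \emph{left blocks}, and the others its \emph{right blocks}. We form two lists of all the items by going through the special times of $I^+$ in increasing order.
\begin{itemize}
\item The \emph{input list} receives $e$ at time $a(e)$. It receives the left blocks of $M_B$ at the start of $B$, and the right blocks at the end of $B$, in the input order of $M_B$.
\item The \emph{output list} receives $e$ at time $d(e)$. It receives all of $M_B$ at the end of $B$, in the output order of $M_B$.
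\end{itemize}
Let $\pi$ be the input list, with each item replaced by its position in the output list. It has linear length and is computable in polynomial time. We show that $\pi$ is $k$-sortable if and only if $I$ has a solution.

\medskip
Suppose that $I$ has a solution, and take a solution of $I^+$. Around the endpoints of the barriers, choose pairwise disjoint neighbourhoods that contain no move. For each $B=[\alpha,\beta]\in\cB_i$, perform the first $2^{i-1}$ phases of the standard run of $M_B$ in the neighbourhood of $\alpha$. Perform the remaining phases in the neighbourhood of $\beta$.

Two stays of the same merger in the same stack do not cross, because the standard run is legal. By Lemma~\ref{lem:run}, a stay of an item of $M_B$ either lies within one neighbourhood, or is a stay in $S_i$ from the neighbourhood of $\alpha$ to that of $\beta$. A stay of the first kind contains no move of an item outside $M_B$. A stay of the second kind could cross an outside stay in $S_i$ only if $B$ crossed another barrier of $\cB_i$ or the stay in $S_i$ of an item of $E$. Neither happens, so we have a schedule. Its arrivals and departures follow the two lists, and hence $\pi$ is $k$-sortable.

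\medskip
Conversely, fix a schedule that sorts $\pi$. Lemma~\ref{lem:rigid} applies to its restriction to each merger. Let $r$ be an arrival or a barrier endpoint of $I^+$. Write $Z_r$ for the smallest interval containing the actual arrival times of the items that the input list received at $r$. The intervals $Z_r$ are pairwise disjoint and ordered in the same way as the times $r$.

\begin{claim}\label{cla:barrier}
For each barrier $B=[\alpha,\beta]\in\cB_i$ of $I^+$, some item of $M_B$ has a stay in $S_i$ that begins in $Z_\alpha$ and ends in $Z_\beta$.
\end{claim}

We use induction on $i$. Take the sets $A_h$ and the bijections $f_h$ given by Lemma~\ref{lem:rigid} for $M_B$. Note that $W_c\subseteq Z_\alpha$ for a left block $c$, and $W_c\subseteq Z_\beta$ for a right block $c$.

Let $h<i$, and let $[\alpha',\beta']\in\cB_h$ be a guard of $B$. By induction, some stay in $S_h$ runs from $Z_{\alpha'}$ to $Z_{\beta'}$. By~\eqref{eq:guard}, it would cross any stay in $S_h$ from $Z_\alpha$ to $Z_\beta$. Therefore $f_h$ maps left blocks to left blocks. It also maps right blocks to right blocks, since $f_h(c)>c$. As $f_h$ is a bijection from $A_{h-1}\setminus A_h$ to $A_h$, exactly half of the left blocks in $A_{h-1}$ belong to $A_h$.

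The set $A_0$ has $2^{i-1}$ left blocks, so $A_{i-1}$ has exactly one, say $c$. This also holds when $i=1$, where no guard is needed. Being the least element of $A_{i-1}$, the block $c$ is not a value of $f_i$. Thus $c\notin A_i$, and $f_i(c)$ is a right block. Lemma~\ref{lem:rigid} now provides the stay required by Claim~\ref{cla:barrier}.

\begin{claim}\label{cla:depart}
Let $e\in E$, and let $r$ be an arrival or a barrier endpoint of the original instance $I$. If $r<d(e)$, then $Z_r$ lies before $t_k(e)$. If $r>d(e)$, then $Z_r$ lies after $t_k(e)$.
\end{claim}

Suppose that $r<d(e)$, and let $B=[\alpha,\beta]$ be the pin before $d(e)$. Then $r<\alpha<\beta<d(e)$. By Lemma~\ref{lem:rigid} with $i=k$, some item of $M_B$ departs during $Z_\alpha$ or $Z_\beta$, and hence after $Z_r$. This item precedes $e$ in the output list, so $e$ departs later still. If $r>d(e)$, the pin after $d(e)$ likewise provides an item that departs after $e$ and before $Z_r$. This proves Claim~\ref{cla:depart}.

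For each barrier of $I$, choose a stay as in Claim~\ref{cla:barrier}. Consider the endpoints of the chosen stays, together with the times $t_0(e)$ and $t_k(e)$ for $e\in E$. By the two claims and the order of the output list, they appear in the same order as the corresponding special times of $I$. Rescale the schedule so that they coincide with these special times. Every barrier of $I$ in $\cB_i$ is now the stay in $S_i$ of an item outside $E$. The restriction of the schedule to $E$ is therefore a solution of $I$.
\end{proof}

Theorem~\ref{thm:main} now follows. Its first part is Theorem~\ref{thm:easy}. For the second part, \Sort{k} is in NP because a sorting consists of $(k+1)n$ moves, and it is NP-hard by Theorem~\ref{thm:barriers} and Proposition~\ref{prop:remove}.

Let $s(\pi)$ be the least $k$ for which $\pi$ is $k$-sortable. An entry can pass straight through a stack, so $\pi$ is $3$-sortable if and only if $s(\pi)\le3$. It is thus NP-hard to distinguish $s(\pi)\le3$ from $s(\pi)\ge4$.

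\begin{corollary}\label{cor:approx}
It is NP-hard to compute $s(\pi)$, and even to approximate it within any factor smaller than $4/3$.\qed
\end{corollary}

\section{Concluding remarks and open problems}

For fixed $k$, trying all sequences of moves solves \Sort{k} in time $2^{O(n)}$. Our reductions increase the size only linearly, although the constant coming from Ramsey's theorem is very large. However, they start from a planar satisfiability problem, so they leave room for a subexponential algorithm.

\begin{problem}
Can \Sort{3} be solved in time $2^{o(n)}$?
\end{problem}

A merger is rigid only for the number of stacks for which it was built. With one more stack, the counting argument in Lemma~\ref{lem:rigid} is no longer tight. A stronger form of Corollary~\ref{cor:approx} therefore seems to need a different gadget.

\begin{problem}
Can $s(\pi)$ be approximated within a constant factor in polynomial time?
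\end{problem}

Finally, stacks in series are a special case of the acyclic networks of Tarjan~\cite{Tarjan}. In a general network, an item may avoid a barrier by taking another route, so our proof does not apply directly.

\begin{problem}
Is sortability NP-complete for every fixed acyclic network of stacks in which some path from the input to the output visits at least three stacks?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BK}
M.~de Berg and A.~Khosravi.
Optimal binary space partitions for segments in the plane.
\emph{Internat. J. Comput. Geom. Appl.}, 22(3):187--205, 2012.

\bibitem{Bona}
M.~Bóna.
A survey of stack-sorting disciplines.
\emph{Electron. J. Combin.}, 9(2):A1, 2003.

\bibitem{EvenItai}
S.~Even and A.~Itai.
Queues, stacks and graphs.
In \emph{Theory of Machines and Computations}, pages 71--86. Academic Press, 1971.

\bibitem{JK}
V.~Jelínek and J.~Kynčl.
Hardness of permutation pattern matching.
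In \emph{Proc. SODA 2017}, pages 378--396, 2017.

\bibitem{JOP}
V.~Jelínek, M.~Opler and J.~Pekárek.
A complexity dichotomy for permutation pattern matching on grid classes.
In \emph{Proc. MFCS 2020}, LIPIcs 170, 2020. arXiv:2008.04593.

\bibitem{Knuth1}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 1: Fundamental Algorithms}.
Addison-Wesley, 1968.

\bibitem{Knuth3}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
Addison-Wesley, 1973.

\bibitem{KL}
F.~G. König and M.~E. Lübbecke.
Sorting with complete networks of stacks.
In \emph{Proc. ISAAC 2008}, LNCS 5369, pages 895--906, 2008.

\bibitem{Murphy}
M.~M. Murphy.
\emph{Restricted Permutations, Antichains, Atomic Classes, and Stack Sorting}.
PhD thesis, University of St Andrews, 2002.

\bibitem{PR}
A.~Pierrot and D.~Rossin.
2-stack sorting is polynomial.
\emph{Theory Comput. Syst.}, 60(3):552--579, 2017.

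\bibitem{Ramsey}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc. (2)}, 30:264--286, 1930.

\bibitem{Tarjan}
R.~Tarjan.
Sorting using networks of queues and stacks.
\emph{J. ACM}, 19(2):341--346, 1972.

\bibitem{Unger}
W.~Unger.
On the $k$-colouring of circle-graphs.
In \emph{Proc. STACS 1988}, LNCS 294, pages 61--72, 1988.

\bibitem{Vatter}
V.~Vatter.
An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting.
arXiv:2602.16355, 2026.

\bibitem{West}
J.~West.
Sorting twice through a stack.
\emph{Theoret. Comput. Sci.}, 117:303--313, 1993.

\end{thebibliography}

\end{document}
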